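\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title[Koszul properties in the presence of a duality]{Koszul properties of quasi-hereditary algebras with a duality}
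\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Koszul quasi-hereditary algebra with a simple preserving duality is standard Koszul, so that its Koszul dual is again quasi-hereditary. We also settle the question of Parshall and Scott whether Koszul duality preserves Q-Koszul and standard Q-Koszul algebras. It preserves neither class, and we determine exactly when the dual has each property.
\end{abstract}

\maketitle

\section*{Introduction}

\'Agoston, Dlab and Luk\'acs showed in \cite{ADL} that a quasi-hereditary algebra is Koszul as soon as its left and right standard modules have linear projective resolutions. Such algebras are called standard Koszul. They are exactly the Koszul quasi-hereditary algebras whose Koszul dual is quasi-hereditary for the opposite order, see \cite[Theorem~3]{ADL} and \cite[Remark~3.7]{BLPPW}. Koszulity alone is a strictly weaker condition, as one sees already for a hereditary algebra with three simple modules.

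The Koszul quasi-hereditary algebras of Lie theory, beginning with the blocks of category $\cO$ in \cite{BGS}, usually have a simple preserving duality. To our knowledge it was not known whether the two notions can differ for such algebras. We prove in Theorem~\ref{ThmKoszul} that they cannot. Hence the class of Koszul quasi-hereditary algebras with a duality is closed under Koszul duality.

The algebras which govern modular representations of reductive groups are rarely Koszul. This led Parshall and Scott to introduce Q-Koszul and standard Q-Koszul algebras, in which the degree zero part is quasi-hereditary rather than semisimple, see \cite{PS}. By work of Madsen \cite{Ma}, such an algebra still has a Koszul dual, namely the extension algebra of the characteristic tilting module of its degree zero part. Parshall and Scott ask whether this dual is again Q-Koszul, respectively standard Q-Koszul, see \cite[\S 1]{PS}. We answer both questions. Theorem~\ref{ThmDual} gives a necessary and sufficient condition in each case, and Proposition~\ref{PropEx} gives an algebra of dimension $23$ for which both conditions fail.

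With a duality the answer is particularly simple. For quasi-hereditary algebras with a graded duality, Q-Koszul and standard Q-Koszul are equivalent (Theorem~\ref{ThmQ}). Koszul duality always preserves quasi-heredity, and it \emph{exchanges} Q-Koszulity with a different property (Theorem~\ref{ThmExchange}). That property is that the standard modules are filtered by those of the degree zero part. It was studied for flag varieties by Achar and Riche in \cite{AR}.

The method comes from Coulembier's proof in \cite{Co} that a lower finite highest weight structure is unique in the presence of a duality $\Psi$. He identifies $\Ext^2(L,L)$, for a simple object $L$, with a space $\Hom(K,\Psi K)$, and observes that such a space can only vanish if $K$ does. So the self-extensions of $L$ detect whether $L$ is standard. We use self-extensions in the same way to detect non-linear terms in the resolutions of standard modules. The extensions between an object and its dual are assembled from tensor squares, and the extreme degrees of tensor squares, being even, cannot cancel. For the top homological degree the resulting statement is due to Mazorchuk and Ovsienko \cite{MO}. What we need is the distance from linearity. Other recent extensions of the uniqueness theorem can be found in \cite{Hi,Ts}.

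Section~\ref{SecPrel} fixes notation and collects known facts. Section~\ref{SecExt} treats extensions between an object and its dual. Section~\ref{SecKos} compares Koszul with standard Koszul algebras, and Section~\ref{SecDual} describes the Koszul dual. Section~\ref{SecEx} contains the counterexample, and shows that Theorem~\ref{ThmKoszul} fails both without a duality and for upper finite or essentially finite highest weight categories.

\section{Preliminaries}\label{SecPrel}
We work over an algebraically closed field $k$ and write $V^\ast$ for the linear dual of $V$. Unless stated otherwise, algebras and modules are finite dimensional and modules are left modules.

\subsection{Graded algebras}

A {\bf graded algebra} is an algebra $A=\bigoplus_{i\ge0}A_i$. We do not require $A_0$ to be semisimple. Graded modules are $\mZ$-graded, with shift $M\sh{j}_i=M_{i-j}$. We identify $A_0$-modules with graded $A$-modules concentrated in degree zero. Let $\bD(A)$ be the bounded derived category of graded modules. For $X,Y\in\bD(A)$ we set
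$$\Ext^{i,j}_A(X,Y):=\Hom_{\bD(A)}(X,Y\sh{j}[i])\quad\mbox{and}\quad\Ext_A(X,Y):=\bigoplus_{i,j}\Ext^{i,j}_A(X,Y).$$
A bigraded vector space is {\bf pure} if it vanishes in all bidegrees $(i,j)$ with $i\not=j$.

\subsection{Quasi-hereditary algebras} General references are \cite{CPS,DR,Ri}.

\subsubsection{}\label{DefQH}
Let $A$ be a graded algebra whose simple modules $L(\lambda)$, placed in degree zero, are labelled by a poset $(\Lambda,\le)$. Let $P(\lambda)$ be the projective cover of $L(\lambda)$. Then $A$ is {\bf quasi-hereditary} if there are quotients $\Delta(\lambda)$ of $P(\lambda)$, the {\bf standard modules}, such that
\begin{enumerate}
\item $L(\lambda)$ occurs once in $\Delta(\lambda)$, and the other composition factors are shifts of modules $L(\mu)$ with $\mu<\lambda$;
\item the kernel of $P(\lambda)\to\Delta(\lambda)$ is filtered by shifts of modules $\Delta(\mu)$ with $\mu>\lambda$.
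\end{enumerate}
Since primitive idempotents can be chosen in degree zero, this is equivalent to the underlying ungraded algebra being quasi-hereditary. The {\bf costandard modules} $\nabla(\lambda)$ are the linear duals of the standard right modules. We write $L$, $\Delta$ and $\nabla$ for the direct sums over all $\lambda\in\Lambda$. A {\bf $\Delta$-flag} is a filtration by shifts of standard modules, and similarly for other families.

We number $\Lambda=\{\lambda_1,\ldots,\lambda_r\}$ so that $\lambda_a<\lambda_b$ implies $a<b$. The following facts are standard.
\begin{enumerate}
\item[(Q1)] The global dimension of $A$ is finite. The space $\Ext_A(\Delta(\lambda),\nabla(\mu))$ is zero if $\lambda\not=\mu$, and is $k$ in bidegree $(0,0)$ if $\lambda=\mu$.
\item[(Q2)] A module $M$ has a $\Delta$-flag if and only if $\Ext^i_A(M,\nabla)=0$ for all $i>0$. The dual statement holds for $\nabla$-flags.
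\item[(Q3)] The spaces $\Ext_A(\Delta(\lambda),L(\mu))$ and $\Ext_A(L(\mu),\nabla(\lambda))$ are zero unless $\lambda\le\mu$. For $\lambda=\mu$ they are $k$ in bidegree $(0,0)$.
\item[(Q4)] There are graded ideals $A=J_1\supset\cdots\supset J_{r+1}=0$ with $J_a/J_{a+1}\simeq\Delta(\lambda_a)\otimes_k\nabla(\lambda_a)^\ast$ as graded bimodules.
\end{enumerate}

The next lemma is also well known. Filtrations of this kind underlie the parity arguments in \cite{CPS2}.

\begin{lemma}\label{LemTower}
Let $A$ be quasi-hereditary and $Y\in\bD(A)$. There are morphisms $0=Y_0\to Y_1\to\cdots\to Y_r=Y$ such that the cone of $Y_{a-1}\to Y_a$ is
$$\bigoplus_{i,j}\nabla(\lambda_a)\sh{-j}[-i]\otimes_k\Ext_A^{i,j}(\Delta(\lambda_a),Y).$$
Consequently, for $X\in\bD(A)$ and $W_a:=\Ext_A(X,\nabla(\lambda_a))\otimes_k\Ext_A(\Delta(\lambda_a),Y)$, we have long exact sequences
\begin{equation}\label{eqLES}
\cdots\to\Ext_A^{i,j}(X,Y_{a-1})\to\Ext_A^{i,j}(X,Y_a)\to W_a^{i,j}\to\Ext_A^{i+1,j}(X,Y_{a-1})\to\cdots.
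\end{equation}
\end{lemma}
\begin{proof}
Represent $Y$ by a bounded complex $I$ of graded injective modules, and let $Y_a$ be the subcomplex $\Hom_A(A/J_{a+1},I)$. By injectivity and (Q4),
$$Y_a/Y_{a-1}\;\simeq\;\Hom_A(J_a/J_{a+1},I)\;\simeq\;\nabla(\lambda_a)\otimes_k\Hom_A(\Delta(\lambda_a),I).$$
The last factor is a complex of graded vector spaces, so we can replace it by its cohomology.
\end{proof}

\subsubsection{}\label{SecZero}
Whenever $A_0$ is quasi-hereditary, we write $\Delta^0(\lambda)$ and $\nabla_0(\lambda)$ for its standard and costandard modules, and $\Delta^0$ and $\nabla_0$ for their direct sums. If $A$ is quasi-hereditary, then taking degree zero parts in \ref{DefQH} shows that $A_0$ is quasi-hereditary for the same order, with $\Delta^0(\lambda)=\Delta(\lambda)_0$ and $\nabla_0(\lambda)=\nabla(\lambda)_0$. In that case we always use this structure on $A_0$.

We recall the following from \cite{Ri}. For each $\lambda$ there is a unique indecomposable $A_0$-module $T(\lambda)$ which has a $\Delta^0$-flag and a $\nabla_0$-flag, contains $L(\lambda)$ once, and otherwise only has composition factors $L(\mu)$ with $\mu<\lambda$. Set $T=\bigoplus_\lambda T(\lambda)$. Every $\Delta^0(\lambda)$ has a finite coresolution by direct sums of modules $T(\mu)$, so $T$ generates the bounded derived category of $A_0$ as a thick subcategory. The Ringel dual $R:=\End_{A_0}(T)$ is quasi-hereditary for the opposite order. Its standard and costandard right modules are
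$$\Delta_R(\lambda)=\Hom_{A_0}(T,\nabla_0(\lambda))\quad\mbox{and}\quad\nabla_R(\lambda)=\Hom_{A_0}(\Delta^0(\lambda),T)^\ast.$$

\subsection{Dualities}

\subsubsection{}\label{SecPsi}
A {\bf duality} for $A$ is a $k$-linear anti-autoequivalence of the category of ungraded modules which fixes each simple module up to isomorphism. A {\bf graded duality} is a $k$-linear anti-autoequivalence $\Psi$ of the category of graded modules with $\Psi\circ\sh{1}\simeq\sh{-1}\circ\Psi$ and $\Psi L(\lambda)\simeq L(\lambda)$ for all $\lambda$. Neither is required to be involutive.

Let $A$ be quasi-hereditary with graded duality $\Psi$. Then $\Psi$ interchanges the projective cover and the injective hull of $L(\lambda)$, and hence also $\Delta(\lambda)$ and $\nabla(\lambda)$. It restricts to a duality for $A_0$, so it interchanges $\Delta^0(\lambda)$ and $\nabla_0(\lambda)$, and it fixes $T(\lambda)$. It extends to $\bD(A)$, and
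\begin{equation}\label{eqPsi}
\Ext_A^{i,j}(X,\nabla(\lambda))\;\simeq\;\Ext_A^{i,j}(\Delta(\lambda),\Psi X),\qquad\mbox{for all $X\in\bD(A)$.}
\end{equation}

\begin{lemma}\label{LemGr}
Assume that $A_0$ is semisimple and that $A$ is generated by $A_0$ and $A_1$. If $A$ has a duality, then it has a graded duality.
\end{lemma}
\begin{proof}
The assumptions pass to the basic algebra $eAe$, for a suitable idempotent $e\in A_0$, so we may take $A$ basic. Composing the duality with $(-)^\ast$ gives a Morita equivalence between the basic algebras $A$ and $A^{\op}$. It is therefore induced by an anti-automorphism $\tau$ of $A$, which acts as the identity on $A/\mathrm{rad}A$. We have $\mathrm{rad}^nA=\bigoplus_{i\ge n}A_i$, so $A$ is isomorphic to the graded algebra associated with its radical filtration. Hence $\mathrm{gr}\,\tau$ is a degree preserving anti-automorphism of $A$ which fixes $A_0$. Twisting $M^\ast$ by $\mathrm{gr}\,\tau$ defines a graded duality.
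\end{proof}

\subsection{Koszul conditions}

\begin{definition}\label{DefKos}
Let $A$ be a graded algebra for which $A_0$ is quasi-hereditary.
\begin{enumerate}
\item $A$ is {\bf $T$-Koszul} if $\Ext_A(T,T)$ is pure.
\item $A$ is {\bf Q-Koszul} if $\Ext_A(\Delta^0,\nabla_0)$ is pure.
\item $A$ is {\bf standard Q-Koszul} if it is quasi-hereditary and both $\Ext_A(\Delta,\nabla_0)$ and $\Ext_A(\Delta^0,\nabla)$ are pure.
\item $A$ is {\bf metric} if it is quasi-hereditary and, after restriction to $A_0$, the module $\Delta$ has a $\Delta^0$-flag and the module $\nabla$ has a $\nabla_0$-flag.
\end{enumerate}
\end{definition}

Here (1) is the special case of the notion in \cite{Ma} where the tilting module is the characteristic one, (2) and (3) are as in \cite{PS}, and (4) follows \cite{AR}. All four conditions are invariant under $A\mapsto A^{\op}$. If $A_0$ is semisimple, then $T=\Delta^0=\nabla_0=L$. In that case (1) and (2) say that $A$ is {\bf Koszul}, and (3) says that $A$ is {\bf standard Koszul}.

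Since $T$ has both kinds of flag, (2) implies (1). That (3) implies (2) is proved in \cite{ADL,PS}. It is also a special case of the following lemma.

\begin{lemma}\label{LemProd}
Let $A$ be quasi-hereditary and $X,Y\in\bD(A)$. If $\Ext_A(X,\nabla)$ and $\Ext_A(\Delta,Y)$ are pure, then $\Ext_A(X,Y)$ is pure and isomorphic to
$\bigoplus_\lambda\Ext_A(X,\nabla(\lambda))\otimes_k\Ext_A(\Delta(\lambda),Y)$.
\end{lemma}
\begin{proof}
By induction on $a$, all terms in \eqref{eqLES} are pure. The connecting maps have bidegree $(1,0)$, so they vanish.
\end{proof}

\section{Extensions between an object and its dual}\label{SecExt}

\subsection{Extreme degrees}
For a finite dimensional graded vector space $V$, let $\hull(V)\subset\mathbb{R}$ be the convex hull of $\{d\,|\,V^d\not=0\}$. It is empty when $V=0$. For a bigraded space $V$ and $n\in\mZ$, we write $\hull_n(V)$ for the hull with respect to the grading which places $V^{i,j}$ in degree $i+nj$. Thus $V$ is pure if and only if $\hull_{-1}(V)\subset\{0\}$.

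\begin{theorem}\label{ThmDouble}
Let $A$ be quasi-hereditary with graded duality $\Psi$. For all $X\in\bD(A)$ and $n\in\mZ$, we have
$$\hull_n\,\Ext_A(X,\Psi X)\;=\;2\cdot\hull_n\,\Ext_A(X,\nabla).$$
In particular, $\Ext_A(X,\Psi X)$ is pure if and only if $\Ext_A(X,\nabla)$ is pure.
\end{theorem}

We first isolate the linear algebra behind the theorem.

\begin{lemma}\label{LemSquares}
Let $V_1,\ldots,V_r$ and $H_0=0,H_1,\ldots,H_r$ be finite dimensional graded vector spaces. Suppose that for $1\le a\le r$ there is a long exact sequence
$$\cdots\to H_{a-1}^d\to H_a^d\to(V_a\otimes V_a)^d\to H_{a-1}^{d+1}\to\cdots.$$
Then $\hull(H_r)=2\cdot\hull(V_1\oplus\cdots\oplus V_r)$.
\end{lemma}
\begin{proof}
We use induction on $r$. Set $U=H_{r-1}$, $H=H_r$ and $W=V_r\otimes V_r$. We have $\hull(W)=2\cdot\hull(V_r)$, so by induction it suffices to show that $\hull(H)=\hull(U\oplus W)$. The inclusion from left to right follows from the exact sequences
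$$W^{d-1}\to U^d\to H^d\to W^d\to U^{d+1}.$$
It remains to show that $H^d\not=0$ if $d$ is an end point of $\hull(U\oplus W)$. We use that the end points of $\hull(U)$ and $\hull(W)$, and hence $d$, are even.

Let $d$ be the lower end point. Then $W^{d-1}=0$, so $U^d$ embeds in $H^d$ and we are done if $U^d\not=0$. If $U^d=0$, then $W^d\not=0$. Moreover $U^{d+1}=0$, since the lowest degree of $U$ cannot be odd. So $H^d$ maps onto $W^d$.

Let $d$ be the upper end point. Then $U^{d+1}=0$, so $H^d$ maps onto $W^d$ and we are done if $W^d\not=0$. If $W^d=0$, then $U^d\not=0$. Moreover $W^{d-1}=0$, since the highest degree of $W$ cannot be odd. So $U^d$ embeds in $H^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDouble}]
We apply Lemma~\ref{LemTower} with $Y=\Psi X$, and set $V_a=\Ext_A(X,\nabla(\lambda_a))$ and $H_a=\Ext_A(X,Y_a)$. These spaces are finite dimensional by (Q1). By \eqref{eqPsi}, we have $W_a\simeq V_a\otimes V_a$ as bigraded spaces. For the grading by $i+nj$, the connecting maps in \eqref{eqLES} have degree one and the other maps have degree zero. The formula now follows from Lemma~\ref{LemSquares}. The last assertion is the case $n=-1$.
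\end{proof}

\begin{remark}
Take $n=0$ and let $X$ be a non-zero module. The equality of lower end points says that $\Hom_A(X,\Psi X)\not=0$. For $X$ the radical of $\Delta(\lambda)$, this is the observation in the proof of \cite[Lemma~4.2.3]{Co}. The equality of upper end points is the quasi-hereditary case of \cite[Corollary~6]{MO}. Below we only use $n=-1$.
\end{remark}

\section{Koszul and standard Koszul algebras}\label{SecKos}

\subsection{Equivalence of the two notions}

\begin{theorem}\label{ThmKoszul}
A Koszul quasi-hereditary algebra which admits a duality is standard Koszul.
\end{theorem}

No compatibility between the duality and the grading is assumed here. We deduce the theorem from a more general statement, which also shows that it suffices to test one weight at a time.

\begin{theorem}\label{ThmQ}
For a quasi-hereditary algebra $A$ with a graded duality, the following are equivalent.
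\begin{enumerate}
\item $A$ is standard Q-Koszul.
\item $A$ is Q-Koszul.
\item $\Ext_A(\Delta^0(\lambda),\nabla_0(\lambda))$ is pure for each $\lambda\in\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{LemProd}, (1) implies (2), and (3) is a special case of (2). Assume (3). Since $\Psi\Delta^0(\lambda)\simeq\nabla_0(\lambda)$, Theorem~\ref{ThmDouble} for $X=\Delta^0(\lambda)$ shows that $\Ext_A(\Delta^0(\lambda),\nabla)$ is pure. By \eqref{eqPsi}, so is $\Ext_A(\Delta,\nabla_0(\lambda))$. As this holds for every $\lambda$, we obtain (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmKoszul}]
A Koszul algebra is generated in degrees zero and one, see \cite[\S 2.3]{BGS}. By Lemma~\ref{LemGr} it therefore has a graded duality, and Theorem~\ref{ThmQ} applies.
\end{proof}

\subsection{Consequences}
The properties below are known for standard Koszul algebras, see \cite{ADL}, and the formula in (2) goes back to \cite{CPS2}. In the presence of a duality they now follow from Koszulity alone.

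\begin{corollary}\label{CorKos}
Let $A$ be a Koszul quasi-hereditary algebra with a duality.
\begin{enumerate}
\item The Koszul dual $\Ext_A(L,L)$ is quasi-hereditary for the opposite order.
\item For all $\lambda,\mu\in\Lambda$ and $n\ge0$, we have
$$\dim\Ext^n_A(L(\lambda),L(\mu))=\sum_{\kappa\in\Lambda}\;\sum_{i+j=n}\dim\Ext_A^i(\Delta(\kappa),L(\lambda))\,\dim\Ext_A^j(\Delta(\kappa),L(\mu)).$$
\item If $e\in A_0$ is an idempotent corresponding to an upward closed subset $\Sigma\subset\Lambda$, then $eAe$ is Koszul.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{ThmKoszul}, $A$ is standard Koszul. Part (1) then follows from \cite[Theorem~3]{ADL}, or from Theorem~\ref{ThmDual}(2) below. Part (2) follows from Lemma~\ref{LemProd} and \eqref{eqPsi}.

The algebra $eAe$ is quasi-hereditary with standard modules $e\Delta(\lambda)$, for $\lambda\in\Sigma$. By (Q3), the linear resolution of such a $\Delta(\lambda)$ only involves $P(\mu)$ with $\mu\in\Sigma$. Multiplying it by $e$ thus gives a linear projective resolution of $e\Delta(\lambda)$. The same holds for right modules. So $eAe$ is standard Koszul, and hence Koszul.
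\end{proof}

\begin{remark}
Theorem~\ref{ThmDouble} also measures the failure of Koszulity. Let $A$ be quasi-hereditary with a graded duality and with $A_0$ semisimple. Define $\mathrm{reg}(M)$ as the maximum of $j-i$ over all $(i,j)$ with $\Ext_A^{i,j}(M,L)\not=0$. The choice $X=L$ and $n=-1$ gives
$$\mathrm{reg}(L)\;=\;2\,\mathrm{reg}(\Delta).$$
\end{remark}

\section{The Koszul dual of a Q-Koszul algebra}\label{SecDual}
In this section $A$ is a $T$-Koszul algebra, for instance a Q-Koszul algebra.

\subsection{Statement of the results}

\subsubsection{}
The {\bf Koszul dual} of $A$ is the algebra
$$A^\dagger\;:=\;\Ext_A(T,T)\;=\;\bigoplus_{i\ge0}\Ext_A^{i,i}(T,T),$$
graded by $i$. Its degree zero part is the quasi-hereditary algebra $R$ of \ref{SecZero}. If $A$ is quasi-hereditary, then $A^\dagger$ is finite dimensional by (Q1). In general only its graded pieces are finite dimensional, and we apply Definition~\ref{DefKos}(1) and (2) with extension groups taken in the category of all graded modules. By \cite{Ma}, the algebra $A^\dagger$ is again $T$-Koszul.

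\begin{theorem}\label{ThmDual}
Let $A$ be $T$-Koszul.
\begin{enumerate}
\item The algebra $A^\dagger$ is Q-Koszul if and only if $A$, as an $A_0$-bimodule, has a filtration with quotients of the form $\Delta^0(\lambda)\otimes_k\nabla_0(\mu)^\ast$.
\item Assume that $A$ is quasi-hereditary and that $\Ext_A(T,\nabla)$ and $\Ext_A(\Delta,T)$ are pure. (This holds if $A$ is standard Q-Koszul.) Then $A^\dagger$ is quasi-hereditary for the opposite order, and
\begin{enumerate}
\item $A^\dagger$ is standard Q-Koszul if and only if $A$ is metric;
\item $A^\dagger$ is metric if and only if $A$ is standard Q-Koszul.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, the metric ones form the largest class of standard Q-Koszul algebras which is closed under Koszul duality. A duality makes the purity assumption in (2) automatic, and removes the word `standard'.

\begin{theorem}\label{ThmExchange}
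Let $A$ be $T$-Koszul and quasi-hereditary, with a graded duality. Then $A^\dagger$ is quasi-hereditary with a graded duality. Moreover, $A^\dagger$ is Q-Koszul if and only if $A$ is metric, and $A^\dagger$ is metric if and only if $A$ is Q-Koszul.
\end{theorem}

For the proofs we set $B=A^\dagger$ and work with graded \emph{right} $B$-modules.

\subsection{The Koszul duality functor}

\subsubsection{}\label{SecF}
We recall the functor which underlies \cite{Ma}. Write $X\{i\}=X\sh{-i}[-i]$, and let $\bS\subset\bD(A)$ be the additive closure of the objects $T(\lambda)\{i\}$, for $\lambda\in\Lambda$ and $i\in\mZ$. We have $B_i\simeq\Hom(T\{i\},T)$. Graded right $B$-modules are thus the same as contravariant $k$-linear functors $M$ from $\bS$ to vector spaces, via $M_i=M(T\{i\})$.

Since $A$ is $T$-Koszul, we have $\Hom(S,S'[n])=0$ for $S,S'\in\bS$ and $n\not=0$. By \ref{SecZero}, the thick subcategory generated by $\bS$ contains all graded simple modules, so it is $\bD(A)$. Under these two conditions, the tilting theorem of \cite[\S 9]{Ke} gives a fully faithful triangulated functor $F$ from $\bD(A)$ to the derived category of graded right $B$-modules, which extends the Yoneda embedding of $\bS$. Consequently,
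$$H^n(FX)_i\;\simeq\;\Hom_{\bD(A)}(T\{i\},X[n])\;\simeq\;\Ext_A^{i+n,i}(T,X),$$
with $B$ acting by composition. If $\Ext_A(T,X)$ is pure, then $FX$ is therefore the module $\Ext_A(T,X)$, and $F(X\{m\})\simeq(FX)\sh{m}$.

\begin{lemma}\label{LemF}
Let $X\in\bD(A)$ and let $Y$ be a bounded complex of graded projective $A$-modules. Assume that $\Ext_A(T,X)$ and $\Ext_A(Y,T)$ are pure. Then the graded right $B$-modules $FX=\Ext_A(T,X)$ and $GY:=\Ext_A(Y,T)^\ast$ satisfy
$$\Ext_B^{n,m}(FX,GY)\;\simeq\;\Ext_A^{m-n,m}(Y,X)^\ast.$$
Hence $\Ext_B(FX,GY)$ is pure if and only if $\Ext_A^{i,j}(Y,X)=0$ for all $i\not=0$ and all $j$.
\end{lemma}
\begin{proof}
Let $\nu=A^\ast\otimes_A-$ be the Nakayama functor. We have $\Hom(Z,\nu Y)\simeq\Hom(Y,Z)^\ast$, naturally in $Z\in\bD(A)$. So $\Ext_A(T,\nu Y)$ is pure and $F\nu Y\simeq GY$. As $F$ is fully faithful,
$$\Ext_B^{n,m}(FX,GY)\;\simeq\;\Hom(X,\nu Y\sh{-m}[n-m])\;\simeq\;\Hom(Y,X\sh{m}[m-n])^\ast.\qedhere$$
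\end{proof}

\subsubsection{}
Next we realise the standard and costandard $R$-modules in this way. Since $A_0$ has finite global dimension, we have objects
$$X_\lambda:=\mathrm{RHom}_{A_0}(A,\nabla_0(\lambda))\quad\mbox{and}\quad Y_\lambda:=A\otimes^{\mathrm{L}}_{A_0}\Delta^0(\lambda)$$
in $\bD(A)$, and $Y_\lambda$ is a bounded complex of projective modules. For a graded $A$-module $M$, adjunction gives
\begin{equation}\label{eqAdj}
\begin{aligned}
\Ext_A^{i,j}(M,X_\lambda)&\simeq\Ext^i_{A_0}(M_j,\nabla_0(\lambda)),\\
\Ext_A^{i,j}(Y_\lambda,M)&\simeq\Ext^i_{A_0}(\Delta^0(\lambda),M_{-j}).
\end{aligned}
\end{equation}
For $M=T$, both spaces are concentrated in bidegree $(0,0)$. So Lemma~\ref{LemF} applies to $X_\lambda$ and $Y_\lambda$, and by \ref{SecZero} we have
\begin{equation}\label{eqR}
FX_\lambda\simeq\Delta_R(\lambda)\quad\mbox{and}\quad GY_\lambda\simeq\nabla_R(\lambda),
\end{equation}
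as $B$-modules concentrated in degree zero.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{ThmDual}(1)]
The algebra $E=A_0\otimes_kA_0^{\op}$ is quasi-hereditary for the product order on $\Lambda\times\Lambda$. Its standard modules are the $\Delta^0(\lambda)\otimes_k\nabla_0(\mu)^\ast$ and its costandard modules are the $\nabla_0(\lambda)\otimes_k\Delta^0(\mu)^\ast$. By adjunction,
\begin{align*}
\Ext_A^{i,j}(Y_\mu,X_\lambda)\;&\simeq\;\Ext^i_{A_0}(A_j\otimes_{A_0}^{\mathrm{L}}\Delta^0(\mu),\nabla_0(\lambda))\\
&\simeq\;\Ext_E^i(A_j,\nabla_0(\lambda)\otimes_k\Delta^0(\mu)^\ast).
\end{align*}
By Lemma~\ref{LemF} and \eqref{eqR}, the algebra $B$ is Q-Koszul if and only if these spaces vanish for all $i\not=0$ and all $j,\lambda,\mu$. By (Q2) for $E$, this means that the $E$-module $A$ is filtered by standard modules.
\end{proof}

\begin{lemma}\label{LemQH}
Under the assumptions of Theorem~\ref{ThmDual}(2), the algebra $B$ is quasi-hereditary for the opposite order, with standard modules $F\nabla(\lambda)$ and costandard modules $G\Delta(\lambda)$.
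\end{lemma}
\begin{proof}
The purity assumptions imply that $F\nabla(\lambda)$ and $G\Delta(\lambda)$ are modules. The indecomposable projective $B$-modules generated in degree zero are the $FT(\mu)$. From (Q3) and the composition factors of $T(\mu)$, we find:
\begin{enumerate}
\item[($\ast$)] The spaces $\Ext_A(T(\mu),\nabla(\lambda))$ and $\Ext_A(\Delta(\lambda),T(\mu))$ are zero unless $\lambda\le\mu$. For $\lambda=\mu$ they are $k$ in bidegree $(0,0)$.
\end{enumerate}
The dimension of the first space is the multiplicity in $F\nabla(\lambda)$ of the simple module labelled by $\mu$. This gives condition \ref{DefQH}(1) for the opposite order.

Now apply Lemma~\ref{LemTower} to $T(\mu)$. By purity and ($\ast$), the cones are direct sums of objects $\nabla(\lambda)\{j\}$ with $\lambda\le\mu$. The last non-zero cone is a single copy of $\nabla(\mu)$, and the others only involve $\lambda<\mu$. The functor $F$ sends all cones to modules. By induction it then sends every term of the tower to a module, and every triangle to a short exact sequence. Hence $FT(\mu)$ maps onto $F\nabla(\mu)$, with kernel filtered by shifts of modules $F\nabla(\lambda)$ with $\lambda<\mu$. This is condition \ref{DefQH}(2).

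Finally, Lemma~\ref{LemF} and (Q1) show that $\Ext_B(F\nabla(\lambda),G\Delta(\mu))$ is zero for $\lambda\not=\mu$, and is $k$ in bidegree $(0,0)$ for $\lambda=\mu$. By (Q1) and (Q2) for $B$, this identifies $G\Delta(\mu)$ with the costandard module labelled by $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDual}(2)]
Quasi-heredity is Lemma~\ref{LemQH}. By that lemma and \eqref{eqR}, the algebra $B$ is standard Q-Koszul if and only if
$$\Ext_B(F\nabla(\lambda),GY_\mu)\quad\mbox{and}\quad\Ext_B(FX_\mu,G\Delta(\lambda))$$
are pure for all $\lambda,\mu$. By Lemma~\ref{LemF} and \eqref{eqAdj}, this is equivalent to
$$\Ext^i_{A_0}(\Delta^0,\nabla)\;=\;0\;=\;\Ext^i_{A_0}(\Delta,\nabla_0),\qquad\mbox{for all $i>0$}.$$
By (Q2) for $A_0$, this says that $A$ is metric, which proves (a).

For (b), fix $\lambda,\mu\in\Lambda$ and $j\in\mZ$. Let $M=\Ext_A^{j,j}(T,\nabla(\lambda))$ be the degree $j$ part of $F\nabla(\lambda)$, which is a right $R$-module. Choose a finite coresolution $\Delta^0(\mu)\to T^\bullet$ as in \ref{SecZero}. Then $\Hom_{A_0}(T^\bullet,T)$ is a projective resolution of the left $R$-module $\Hom_{A_0}(\Delta^0(\mu),T)=\nabla_R(\mu)^\ast$. Composition gives an isomorphism of complexes
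$$M\otimes_R\Hom_{A_0}(T^\bullet,T)\;\simeq\;\Ext_A^{j,j}(T^\bullet,\nabla(\lambda)).$$
We have $\Ext_A^{i,j}(T^n,\nabla(\lambda))=0$ for $i\not=j$. So the spectral sequence which computes $\Ext_A^{\bullet,j}(\Delta^0(\mu),\nabla(\lambda))$ from $T^\bullet$ has a single non-zero row, namely the complex above. For all $n\in\mZ$ we thus obtain
$$\Ext_A^{j-n,j}(\Delta^0(\mu),\nabla(\lambda))\;\simeq\;\Tor_n^R(M,\nabla_R(\mu)^\ast)\;\simeq\;\Ext_R^n(M,\nabla_R(\mu))^\ast.$$
By (Q2) for $R$, the standard $B$-modules have $\Delta_R$-flags if and only if $\Ext_A(\Delta^0,\nabla)$ is pure. Linear duality gives $(A^{\op})^\dagger\simeq B^{\op}$. The same argument for $A^{\op}$ therefore shows that the costandard $B$-modules have $\nabla_R$-flags if and only if $\Ext_A(\Delta,\nabla_0)$ is pure. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExchange}]
We have $\Psi T\simeq T$, and $\Ext_A(T,T)$ is pure. By Theorem~\ref{ThmDouble}, $\Ext_A(T,\nabla)$ is pure, and by \eqref{eqPsi} so is $\Ext_A(\Delta,T)$. Hence Theorem~\ref{ThmDual}(2) applies and $B$ is quasi-hereditary.

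The functor $\Psi$ restricts to an anti-autoequivalence of the category $\bS$ of \ref{SecF}, with $\Psi\circ\{1\}\simeq\{-1\}\circ\Psi$ and $\Psi T(\lambda)\simeq T(\lambda)$. Viewing graded $B$-modules as functors on $\bS$, it follows that $M\mapsto(M\circ\Psi)^\ast$ is a graded duality for $B$. By Theorem~\ref{ThmQ}, each of $A$ and $B$ is therefore Q-Koszul if and only if it is standard Q-Koszul. The remaining claims are now (a) and (b) in Theorem~\ref{ThmDual}(2).
\end{proof}

\begin{remark}\label{RemUnique}
In the setting of Theorem~\ref{ThmExchange}, the algebra $R$ has a duality. By \cite[Theorem~4.2.1]{Co} its standard modules do not depend on the choice of a quasi-hereditary order. So if $A^\dagger$ fails to be Q-Koszul, it fails for every such order on $R$.
\end{remark}

\section{Examples}\label{SecEx}
We denote a path in a quiver by the sequence of vertices it visits. Our convention is that $P(x)$ is spanned by the paths which start at $x$.

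\subsection{The question of Parshall and Scott}

\subsubsection{}\label{DefEx}
Let $A$ be the path algebra of the quiver
$$1\rightleftarrows2\rightleftarrows3\rightleftarrows4$$
modulo the relations
$$(2,1,2)=(3,2,3)=(4,3,4)=0\quad\mbox{and}\quad(4,3,2,1)=(1,2,3,4)=0.$$
We place the two arrows between $1$ and $2$ in degree zero, and the other four arrows in degree one. Reversal of paths defines a graded duality.

\begin{prop}\label{PropEx}
The algebra $A$ of \ref{DefEx} is standard Q-Koszul for the order $1<2<3<4$, but $A^\dagger$ is not Q-Koszul. Hence Koszul duality preserves neither Q-Koszul algebras nor standard Q-Koszul algebras, even in the presence of a duality.
\end{prop}
\begin{proof}
The relations are monomial. A basis of $A$ consists of the $23$ paths which first ascend at most two steps and then descend at most two steps. Filtering $P(x)$ by the highest vertex of a path shows that $A$ is quasi-hereditary, and that $\Delta(x)$ has a basis of the non-zero descending paths from $x$. The standard modules are thus uniserial, with composition factors, from top to socle,
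\begin{align*}
\Delta(1)&:\ L(1), & \Delta(3)&:\ L(3),\ L(2)\sh{1},\ L(1)\sh{1},\\
\Delta(2)&:\ L(2),\ L(1), & \Delta(4)&:\ L(4),\ L(3)\sh{1},\ L(2)\sh{2}.
\end{align*}
We have $\Delta^0(1)=\Delta(1)$ and $\Delta^0(2)=\Delta(2)$, while $\Delta^0(3)$ and $\Delta^0(4)$ are simple. There are exact sequences
\begin{gather*}
0\to\Delta(2)\sh{1}\to\Delta(3)\to\Delta^0(3)\to0,\\
0\to\Delta(1)\sh{2}\to\Delta(3)\sh{1}\to\Delta(4)\to\Delta^0(4)\to0.
\end{gather*}
By (Q1), resolutions by standard modules compute $\Ext_A(-,\nabla)$. As the above resolutions are linear, $\Ext_A(\Delta^0,\nabla)$ is pure. By \eqref{eqPsi}, $A$ is standard Q-Koszul.

As an $A_0$-module, $\Delta(4)$ has the direct summand $\Delta(4)_2=L(2)$, and
$$\Ext^1_{A_0}(L(2),\nabla_0(1))\;=\;\Ext^1_{A_0}(L(2),L(1))\;\not=\;0.$$
So $A$ is not metric, and by Theorem~\ref{ThmExchange} the algebra $A^\dagger$ is not Q-Koszul. Concretely, we have $Y_4=P(4)=\Delta(4)$, so Lemma~\ref{LemF} and \eqref{eqAdj} give $\Ext^{1,2}_{A^\dagger}(\Delta_R(1),\nabla_R(4))\not=0$. By Remark~\ref{RemUnique}, no other order on $R$ changes the conclusion.
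\end{proof}

\begin{remark}
Parshall and Scott note in \cite[\S 1]{PS}, as a consequence of an example of Turner concerning Weyl modules, that the degree two part of a standard Q-Koszul algebra need not have a $\Delta^0$-flag. By Theorem~\ref{ThmDual}(1), every such algebra is a further counterexample.
\end{remark}

\subsection{Algebras without a duality}
Let $A$ be the path algebra of $2\to1\to3$, graded by path length. It is Koszul, and it is quasi-hereditary for the order $1<2<3$. The minimal projective resolution of $\Delta(2)$ is
$$0\to P(3)\sh{2}\to P(2)\to\Delta(2)\to0,$$
which is not linear. So the duality cannot be omitted from Theorem~\ref{ThmKoszul}.

\subsection{Semi-infinite highest weight categories}

\subsubsection{}
We use the terminology of \cite{BS}. In a lower finite highest weight category with a duality, the Serre subcategory attached to a finite ideal of weights is the module category of a quasi-hereditary algebra with a duality. It is extension full by \cite[Corollary~3.2.2]{Co}. If all these algebras are Koszul, then by Theorem~\ref{ThmKoszul} they are all standard Koszul, and the formula in Corollary~\ref{CorKos}(2) holds in the whole category. For upper finite and for essentially finite categories, the analogue of Theorem~\ref{ThmKoszul} is false. One example covers both cases.

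\subsubsection{}\label{DefInf}
Consider the quiver with vertices $\omega,0,1,2,\ldots$ and with arrows $\omega\rightleftarrows1$ and $i\rightleftarrows i+1$, for $i\ge0$. Let $C$ be its (locally unital) path algebra, graded by path length, modulo the relations
\begin{gather*}
(\omega,1,\omega)=(0,1,0)=(\omega,1,2)=(2,1,\omega)=0,\\
(i,i+1,i+2)=(i+2,i+1,i)=0\quad\mbox{for $i\ge0$},\\
(i,i-1,i)=(i,i+1,i)\quad\mbox{for $i\ge1$}.
\end{gather*}
Reversal of paths defines a graded duality. We order the vertices by $\omega\succ0\succ1\succ2\succ\cdots$.

\begin{prop}
The finite dimensional $C$-modules form an essentially finite highest weight category, and the locally finite dimensional ones form an upper finite highest weight category. All simple modules have linear projective resolutions, but $\Delta(0)$ does not.
\end{prop}
\begin{proof}
Order paths of equal length lexicographically using $\succ$. The leading term of the last relation is then $(i,i-1,i)$. Up to reversal, the only overlaps of leading terms which involve this relation are $(1,0,1,0)$ and $(i,i-1,i,i+1)$, for $i\ge1$. Each contains a zero relation, and the other way of reducing it gives
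\begin{gather*}
(1,0,1,0)\mapsto(1,2,1,0)\mapsto0,\\
(i,i-1,i,i+1)\mapsto(i,i+1,i,i+1)\mapsto(i,i+1,i+2,i+1)\mapsto0.
\end{gather*}
Hence the relations form a quadratic Gr\"obner basis. By Priddy's theorem \cite{Pr}, an algebra with such a basis is Koszul. Its proof, by a filtration of the bar complex, applies here because there are only finitely many paths with a given length and starting vertex.

The paths of length at least two which contain no leading term are the $(i,i+1,i)$ with $i\ge1$, and the subpaths of $(0,1,\omega,1,0)$. In particular, all indecomposable projective and injective modules are finite dimensional. Set $\Delta(\omega)=P(\omega)$, which has basis $(\omega),(\omega,1),(\omega,1,0)$. For $i\ge0$, let $\Delta(i)$ be the quotient of $P(i)$ with basis $(i),(i,i+1)$. The kernel of $P(i)\to\Delta(i)$ is
$$\begin{cases}
\Delta(\omega)\sh{2}&\mbox{if $i=0$,}\\
\Delta(\omega)\sh{1}\oplus\Delta(0)\sh{1}&\mbox{if $i=1$,}\\
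\Delta(i-1)\sh{1}&\mbox{if $i\ge2$.}
\end{cases}$$
So both conditions in \ref{DefQH} hold for the upper finite order $\succ$, which gives the highest weight structures. The case $i=0$ shows that the minimal projective resolution of $\Delta(0)$ is not linear.
\end{proof}

\end{document}
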